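\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prob}[subsection]{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\title[Iitaka's conjecture for $3$-folds with singular fibres]{Iitaka's $C_{n,m}$ conjecture for $3$-folds with singular general fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Iitaka's inequality for all separable contractions of $3$-folds in characteristic $p>19$, without assuming that the generic fibre is smooth. Unless the base is birational to a K3 or an Enriques surface, $p\ge 5$ is enough. We also show that separability cannot be dropped in any odd characteristic.
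\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Iitaka's conjecture}
We work over an algebraically closed field $k$ of characteristic $p>0$. A contraction is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\cO_X=\cO_Z$. We view its generic fibre $F$ as a variety over $k(Z)$. If $X$ is smooth, then $F$ is regular, so $\kappa(K_F)$ is defined even when $F$ is not smooth. We say $f$ is \emph{separable} if $k(X)/k(Z)$ is separable, or equivalently if $F$ is geometrically integral. This is automatic when $Z$ is a curve.

The strongest version of Iitaka's conjecture in this setting is the following.

\begin{prob}[$C_{n,m}$]\label{prob}
Let $f\colon X\to Z$ be a contraction of smooth projective varieties with $\dim X=n$, $\dim Z=m$, and generic fibre $F$. Is it true that
$$
\kappa(K_X)\ge \kappa(K_F)+\kappa(K_Z)\,?
$$
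\end{prob}

In characteristic zero a proof was recently announced in \cite{OA}. In characteristic $p$ and for smooth $F$, Chen and Zhang \cite{CZ} proved $C_{n,n-1}$. Birkar, Chen and Zhang \cite{BCZ} proved $C_{3,m}$ for smooth $F$ over $\bar{\mathbb F}_p$ with $p>5$, and Ejiri and Zhang \cite{EZ} removed the restriction on the field.

For arbitrary $F$, the case $C_{2,1}$ is in \cite{CZ}. Zhang \cite{Zh1}\cite{Zh2} proved $C_{3,m}$ when $Z$ has maximal Albanese dimension and $p>5$, and Xu \cite{Xu} extended this to $p=5$. On the other hand, Cascini, Ejiri, Koll\'ar and Zhang \cite{CEKZ} found separable counterexamples in every characteristic. Their bases are uniruled, and for odd $p$ they have dimension at most $2p-1$.

Our main result allows both singular fibres and uniruled bases.

\begin{thm}\label{t-main}
$C_{3,m}$ holds for every separable contraction when $p>19$. If $Z$ is not birational to a K3 or an Enriques surface, then $p\ge 5$ is enough.
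\end{thm}

The new case is $C_{3,2}$ with $F$ not smooth and $Z$ not of maximal Albanese dimension. The bound $19$ comes from a lattice argument of Goto and Shimada \cite{Go}\cite{Shim} on rational double points of K3 surfaces; see \cite{Kaw} for a related vanishing theorem. We do not know whether the theorem holds over K3 and Enriques surfaces when $5\le p\le 19$.

\subsection*{Fibrations by cuspidal curves}
If $F$ is not smooth, then $K_{X/Z}$ need not be pseudo-effective, as Raynaud's surfaces show (see \cite{Ra} and \cite[Section 2]{CEKZ}). Our main tool bounds this failure by a small multiple of the divisor $(d\varphi)_S$ of a rational $1$-form on the base. See \ref{ss-models} for equidimensional models.

\begin{thm}\label{t-cusp}
Let $f\colon X\to Z$ be a separable contraction from a smooth projective $3$-fold onto a smooth projective surface, with $p\ge5$. Assume the geometric generic fibre is a rational curve with exactly one singular point. Then there are $\varphi\in k(Z)\setminus k(Z)^p$ and a rational number $0<\epsilon\le \frac1{2p}$ such that
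$$
\kappa\big(K_{W/S}+\epsilon\, h^*(d\varphi)_S\big)\ge 0
$$
for every equidimensional model $h\colon W\to S$ of $f$.
\end{thm}

The proof applies adjunction to the locus of cusps, before and after a Frobenius base change.

\subsection*{Inseparable contractions}
Separability is needed in Theorem \ref{t-main}, however large $p$ is.

\begin{thm}\label{t-example}
Assume $p>2$. Then there is an inseparable contraction $f\colon X\to Z$ from a smooth projective $3$-fold onto a K3 surface such that $\kappa(K_X)=-\infty$ and $\kappa(K_F)\ge0$.
\end{thm}

The construction uses Moret-Bailly's pencil of supersingular abelian surfaces \cite{MB}. The associated pencil of Kummer surfaces was used for a different purpose by Schr\"oer \cite{Sch}.

\section{Preliminaries}

We use resolution of singularities in dimension three \cite{CP}, the classification of surfaces \cite{Ba}, and standard facts about K3 surfaces \cite{Hu}.

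\subsection{Divisors}\label{ss-div}
Divisors on normal varieties are Weil $\Q$-divisors. They can be pulled back by finite surjective morphisms, and by dominant equidimensional ones. We write $A\succeq B$ if $A-B$ is $\Q$-linearly equivalent to an effective divisor. This relation can be checked outside a closed subset of codimension two. By taking norms, it can also be checked after a finite surjective pullback.

Let $D$ be a divisor on a normal projective variety $W$. We define $\kappa(D)$ using the reflexive sheaves $\cO_W(mD)$. If $D\ge0$, then $\kappa(D)$ is the transcendence degree over $k$ of the ring of regular functions on $W\setminus\Supp D$. In particular, $\kappa$ is preserved by finite surjective pullback.

\subsection{Adjunction}\label{ss-adj}
Let $T$ be a prime divisor on a normal $\Q$-factorial variety $V$, with normalization $T^\nu$. Since the different is effective \cite[Proposition 4.5]{Ko}, we have
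$$
(K_V+T)|_{T^\nu}\succeq K_{T^\nu}.
$$

\subsection{Known additivity results}

\begin{thm}\label{t-known}
Let $f\colon X\to Z$ be a contraction of smooth projective varieties with generic fibre $F$.

$(1)$ If $f$ is separable of relative dimension one and $\tilde F$ is the normalization of the geometric generic fibre, then $\kappa(K_X)\ge\kappa(K_{\tilde F})+\kappa(K_Z)$.

$(2)$ If $\dim X=3$, $p\ge5$, and $Z$ has maximal Albanese dimension, then $\kappa(K_X)\ge\kappa(K_F)+\kappa(K_Z)$.

$(3)$ If $D\ge0$ on $X$ and $H$ is big on $Z$, then $\kappa(D+f^*H)\ge\kappa(D|_F)+\dim Z$.
\end{thm}

Part (1) is \cite[Theorem 1.2]{CZ}. Part (2) is \cite[Theorem 4.1]{Zh2} for $p>5$ and is in \cite{Xu} for $p=5$. For part (3) see \cite[Lemma 2.22]{BCZ}.

\subsection{Equidimensional models}\label{ss-models}
Let $f\colon X\to Z$ be a separable contraction from a smooth projective $3$-fold onto a smooth projective surface, and put $K=k(Z)$. By flattening, there is a sequence of point blowups $\sigma\colon S\to Z$ such that the main component of $X\times_ZS$ is flat over $S$. Let $W$ be the normalization of this component. We call $h\colon W\to S$ an \emph{equidimensional model} of $f$. We may always blow up $S$ further.

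Since $X$ is smooth, $\kappa(K_W)=\kappa(K_X)$. Every vertical prime divisor on $W$ maps onto a curve $\Gamma\subset S$, and its \emph{multiplicity} is its coefficient in $h^*\Gamma$. For all but finitely many $\Gamma$, the set $h^{-1}(\Gamma)$ is irreducible.

Let $g$ be the genus of the normalization $\tilde F$ of $F_{\bar K}$, and let $r$ be the number of singular points of $F_{\bar K}$. We call $(g,r)$ the \emph{type} of $f$. The map $\tilde F\to F_{\bar K}$ is bijective, because $F$ stays normal over the separable closure of $K$. If $r>0$, then Tate's genus change theorem \cite{Tate} gives
\begin{equation}\label{e-tate}
2p_a(F)\ge p-1.
\end{equation}
So $K_F$ is ample if $r>0$ and $p\ge5$.

\subsection{Base change}\label{ss-bc}
Let $h\colon W\to S$ be an equidimensional contraction from a normal $3$-fold onto a smooth surface, with geometrically integral generic fibre. Let $K'$ be a finite extension of $K=k(S)$. Let $S'$ be the normalization of $S$ in $K'$, and let $\pi\colon W'\to W$ be the normalization of $W\times_SS'$.

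A non-zero relative form $\alpha\in\Omega_{k(W')/K'}=\Omega_{k(W)/K}\otimes_KK'$ is a rational section of both $\omega_{W'/S'}$ and $\pi^*\omega_{W/S}$. So it has two divisors on $W'$,
$$
\dv_{W'/S'}(\alpha)\sim K_{W'/S'}\quad\text{and}\quad \dv_{W/S}(\alpha)\sim\pi^*K_{W/S}.
$$
The first part of the next lemma is standard; compare \cite[Theorem 2.4]{CZ}.

\begin{lem}\label{l-bc}
$(1)$ We have $\dv_{W/S}(\alpha)=\dv_{W'/S'}(\alpha)+C$, where $C\ge0$ is the conductor. The components of $C$ are the prime divisors lying over the non-normal locus of $W\times_SS'$.

$(2)$ Assume $\alpha=du/u$ with $u\in k(W')$. If $E'$ is a vertical prime divisor of multiplicity $\mu$ over $S'$, then the coefficient of $E'$ in $\dv_{W'/S'}(\alpha)$ is at least $\mu-1$.
\end{lem}

\begin{proof}
After removing closed subsets of codimension two, we may assume $W$, $S'$ and $W'$ are smooth and $h$ is flat.

(1) The scheme $W\times_SS'$ is integral and Gorenstein, and its dualizing sheaf over $S'$ is the pullback of $\omega_{W/S}$. Now apply duality to its normalization.

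(2) Let $t,s$ be local coordinates on $S'$ at a general point of the image of $E'$, with this image given by $t=0$. The coefficient in question is the order along $E'$ of
$$
\frac{du}{u}\wedge dt\wedge ds=t\cdot\frac{du}{u}\wedge\frac{dt}{t}\wedge ds.
$$
Here $t$ has order $\mu$, and a wedge product of logarithmic forms has at most a simple pole.
\end{proof}

\subsection{Covers of degree $p$}
Let $S$ be a smooth surface with function field $K$, and let $\varphi\in K\setminus K^p$. We write $(d\varphi)_S$ for the divisor of zeros and poles of $d\varphi$. Thus $\cO_S((d\varphi)_S)$ is the saturated subsheaf of $\Omega_S$ spanned generically by $d\varphi$. If $\pi\colon\Sigma\to S$ is the normalization in $K(\varphi^{1/p})$, then
\begin{equation}\label{e-cover}
K_\Sigma\sim_\Q\pi^*\Big(K_S-\frac{p-1}{p}(d\varphi)_S\Big).
\end{equation}
Indeed, the foliation $\mathcal F=\ker d\varphi$ has class $(d\varphi)_S-K_S$. By the canonical bundle formula of \cite{RS}\cite{Ek}, the pullback of $K_{S/\mathcal F}$ to $S$ is $pK_S-(p-1)(d\varphi)_S$. Finally, $\Sigma\to S\to S/\mathcal F$ is the Frobenius morphism of $\Sigma$.

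\section{Inseparable covers of surfaces}

In this section we bound the divisor $(d\varphi)_S$ of Theorem \ref{t-cusp}.

\subsection{Surfaces of positive Kodaira dimension}

\begin{lem}\label{l-positive}
Let $S$ be a smooth projective surface with $\kappa(K_S)\ge1$, and assume $p\ge5$. If $\varphi\in k(S)\setminus k(S)^p$ and $0<\epsilon\le\frac1{2p}$ is rational, then
$$
K_S-\epsilon(d\varphi)_S\succeq\tfrac38K_S.
$$
\end{lem}

\begin{proof}
Let $\pi\colon\Sigma\to S$ be as in \eqref{e-cover}, and let $S_0$ be the minimal model of $S$. Let $M$ be the pullback of $K_{S_0}$ to a resolution of $\Sigma$. Contract $(-1)$-curves orthogonal to $M$ for as long as possible. We obtain a smooth surface $\Sigma_1$ on which $M$ is a semi-ample Cartier divisor.

A $K_{\Sigma_1}$-negative extremal ray is spanned by a curve $R$ which is a $(-1)$-curve, a fibre of a ruling, or a line in $\PP^2$. We claim $M\cdot R\ge1$. In the first case this holds by construction. In the other cases $R$ moves in a covering family of rational curves. But a $K_{S_0}$-trivial curve through a general point of $S_0$ is a general fibre of the Iitaka fibration, and this is a smooth elliptic curve as $p\ge5$. This proves the claim.

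Since $-K_{\Sigma_1}\cdot R\le3$, the cone theorem shows that $K_{\Sigma_1}+3M$ is nef. If $\kappa(K_S)=2$, then $K_{\Sigma_1}+4M$ is big. If $\kappa(K_S)=1$, then $4M$ is $\Q$-linearly equivalent to a sum of fibres with small coefficients, so $K_{\Sigma_1}+4M$ is semi-ample by abundance for log surfaces \cite{Tan}. In both cases we get $K_\Sigma+4\pi^*K_S\succeq0$. By \eqref{e-cover} this means $5K_S\succeq\frac{p-1}p(d\varphi)_S$. Therefore
$$
\epsilon(d\varphi)_S\preceq\frac{5}{2(p-1)}K_S\preceq\frac58K_S.\qedhere
$$
\end{proof}

\subsection{K3 surfaces}\label{ss-k3}
For the rest of this section $Z$ is a K3 surface and $p>19$. A negative definite configuration of curves on $Z$ is a union of $ADE$ configurations of total rank at most $21$. The discriminant of $A_n$ is $n+1\le22$, and those of $D_n$ and $E_n$ are at most $4$. So the lattice spanned by the configuration has discriminant prime to $p$.

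\begin{lem}\label{l-k3}
If $\pi\colon\Sigma\to Z$ is finite and purely inseparable with $\Sigma$ normal, then $K_\Sigma\succeq0$. In particular, $-(d\varphi)_Z\succeq0$ for every $\varphi\in k(Z)\setminus k(Z)^p$.
\end{lem}

\begin{proof}
The second claim follows from the first by \eqref{e-cover}. Write $K_\Sigma\sim_\Q\pi^*A$. By Zariski decomposition and Riemann--Roch, it is enough to show that $A$ is pseudo-effective. Suppose it is not. Then $A\cdot P<0$ for some real class $P$ spanning an extremal ray of the nef cone of $Z$. Let $\tilde P$ be the pullback of $P$ to a resolution $\tilde\Sigma$ of $\Sigma$. Then $K_{\tilde\Sigma}\cdot\tilde P<0$, so $\tilde\Sigma$ is birationally ruled.

First assume $P^2=0$. After contracting $(-1)$-curves orthogonal to $\tilde P$, we may assume $\tilde\Sigma$ contains no such curve. By the cone theorem, $\tilde P=Q+aR$ where $Q$ is pseudo-effective, $a>0$, and $R$ spans a $K_{\tilde\Sigma}$-negative extremal ray. As $\tilde P$ is nef and $\tilde P^2=0$, we get $\tilde P\cdot R=0$. So $R$ is a fibre of a ruling. The images of these fibres form a covering family of rational curves on $Z$ orthogonal to $P$. By the Hodge index theorem they have self-intersection zero, so they are fibres of a genus one fibration. This is impossible as $p\ge5$.

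Now assume $P^2>0$. Here we follow \cite{Go}\cite{Shim}. Since $Z$ is uniruled, it has Picard number $22$ \cite{Shio}. Hence the discriminant group of $\Pic(Z)$ is $(\Z/p)^{2s}$ for some $s\ge1$ (see \cite{Ar1} and \cite[Chapter 17]{Hu}). Near $P$, the nef cone is cut out by the $(-2)$-curves orthogonal to $P$. As $P$ is extremal, these curves span a lattice $\Lambda$ of rank $21$. By \ref{ss-k3}, $\Lambda\otimes\Z_p$ is unimodular, so it is an orthogonal summand of $\Pic(Z)\otimes\Z_p$ of corank one. Then the discriminant group is cyclic, a contradiction.
\end{proof}

\begin{lem}\label{l-blowup}
Let $\varphi\in k(Z)\setminus k(Z)^p$ and let $0<\epsilon\le\frac1{2p}$ be rational. If $\sigma\colon S\to Z$ is a sufficiently high sequence of point blowups, then either $K_S-\epsilon(d\varphi)_S$ is big, or
$$
K_S-\epsilon(d\varphi)_S\succeq\tfrac12K_S-\epsilon\sigma^*(d\varphi)_Z.
$$
\end{lem}

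\begin{proof}
Put $L=(d\varphi)_Z$. The section $d\varphi$ of $\Omega_Z(-L)$ has isolated zeros. Its ideal $I$ has colength $c_2(\Omega_Z(-L))=24+L^2$. Take $S$ so that $I\cO_S$ is invertible. Let $E_i$ be the total transforms of the exceptional curves of the successive blowups. Then $K_S=\sum E_i$ and $I\cO_S=\cO_S(-\sum m_iE_i)$ for some $m_i\ge0$. Since $I$ is locally generated by two elements, its colength equals its Hilbert--Samuel multiplicity. Hence
$$
\sum m_i^2=24+L^2.
$$

Let $\theta=a\,dx+b\,dy$ be a local generator of $\cO_Z(L)\subset\Omega_Z$, so that $I=(a,b)$. Wedging with $dx$ and $dy$ shows that the order of $\theta$ along a curve on $S$ is at most the order of $I$ plus that of $dx\wedge dy$. Thus $(d\varphi)_S\le\sigma^*L+\sum(m_i+1)E_i$. Since $6\epsilon\le\frac12$, we get
$$
K_S-\epsilon(d\varphi)_S\ge\tfrac12K_S+\epsilon\Big(-\sigma^*L-\sum_{m_i>5}(m_i-5)E_i\Big).
$$
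So we are done if $m_i\le5$ for all $i$.

Otherwise, let $P$ be the nef part of the Zariski decomposition of $-L$, which exists by Lemma \ref{l-k3}. Then $P^2\ge L^2>0$. The divisor $Q=\sigma^*P-\sum_{m_i>5}(m_i-5)E_i$ satisfies $Q\cdot\sigma^*P>0$ and
$$
Q^2\ge\sum_{m_i>5}\big(m_i^2-(m_i-5)^2\big)-24>0.
$$
So $Q$ is big, and therefore so is $K_S-\epsilon(d\varphi)_S$.
\end{proof}

\begin{lem}\label{l-forms}
Let $Z\to Z_0$ be a birational contraction, and let $U\subset Z_0$ be a smooth open subset with finite complement. Then $H^0(U,\Omega_U)=0$.
\end{lem}

\begin{proof}
We have $H^0(Z,\Omega_Z)=0$ by \cite{RS}, so it is enough to extend forms from $U$ to $Z$. The singularities of $Z_0$ are rational double points of rank $n\le21$. By \cite{Ar1}, each is formally the quotient of $\Spec k[[x,y]]$ by a group of order $n+1$, $4(n-2)$, $24$, $48$ or $120$. This order is prime to $p$.

A $1$-form on $U$ pulls back to a regular form on $\Spec k[[x,y]]$. So along each exceptional curve of $Z\to Z_0$ it becomes regular after a tamely ramified extension. Write the form as $a\,dt+b\,ds$, where $t=0$ is the curve. If the ramification index is $e$, then $dt$ pulls back to a form of order $e-1$. So $e\ord(a)+e-1\ge0$ and $\ord(b)\ge0$. Hence the form is regular along the curve.
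\end{proof}

\section{Fibrations by singular curves}

In this section $p\ge5$, and $f\colon X\to Z$, $h\colon W\to S$ and $(g,r)$ are as in \ref{ss-models}.

\subsection{Logarithmic forms}

\begin{prop}\label{p-log}
$(1)$ If $2g-2+r>0$, then $\kappa(K_X)\ge\kappa(K_Z)+1$.

$(2)$ If $(g,r)=(0,2)$, then $K_{W/S}\succeq0$.
\end{prop}

\begin{proof}
By Theorem \ref{t-known}(1) we may assume $g\le1$. Use the notation of \ref{ss-bc}. Take $K'$ so large that the generic fibre $F'$ of $W'\to S'$ is smooth and the $r$ points in the support of $C|_{F'}$ are rational. By Lemma \ref{l-bc}, a product of $j$ forms of the shape $du/u$ is a regular section of $j\pi^*K_{W/S}$ provided that its poles on $F'$ are bounded by $jC|_{F'}$.

(1) Assume $g=1$. After enlarging $K'$, we can write $F'$ as
$$
y^2=(x-e_1)(x-e_2)(x-e_3)
$$
with the point at infinity in $\Supp C$. For $\{i,j\}=\{2,3\}$, the product
$$
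\frac{dx}{x-e_1}\cdot\frac{dx}{x-e_i}=(x-e_j)\Big(\frac{dx}{y}\Big)^2
$$
has a double pole at infinity and no other pole. If instead $g=0$ and $r\ge3$, choose a coordinate $w$ on $F'$ with $0,1,\infty\in\Supp C$, and take $dw/w$ and $dw/(w-1)$.

In both cases we have two sections of a multiple of $\pi^*K_{W/S}$ whose ratio is transcendental over $K'$. Multiplying their powers by pluricanonical forms on $S$ gives $\kappa(\pi^*K_W)\ge\kappa(K_S)+1$.

(2) Choose $w$ so that $C|_{F'}$ is supported at $0$ and $\infty$. Then we have $\dv_{W/S}(dw/w)\ge0$.
\end{proof}

\subsection{Models with irreducible fibres}

\begin{lem}\label{l-model}
Assume that the normalization of $F\otimes_KK^{1/q}$ is $\PP^1$ for some power $q$ of $p$. For each curve $\Gamma\subset S$ choose a component $E_\Gamma$ of $h^{-1}(\Gamma)$. Then there are an open subset $S^\circ\subset S$ with finite complement and an equidimensional contraction $V\to S^\circ$, birational to $h$, whose vertical prime divisors are exactly the birational transforms of the $E_\Gamma$. Moreover, $V$ and its finite purely inseparable normal covers are $\Q$-factorial.
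\end{lem}

\begin{proof}
Use the notation of \ref{ss-bc} with $K'=K^{1/q}$. Then $S'$ is smooth. The maps $S'\to S$ and $W'\to W$ are homeomorphisms, and we use them to identify prime divisors. Let $Y$ be a common resolution of $W'$ and $\PP^1\times S'$. For each $\Gamma$, the scheme $Y_\Gamma=Y\times_{S'}\Spec\cO_{S',\Gamma}$ is obtained from $\PP^1$ over $\cO_{S',\Gamma}$ by blowing up closed points. So $H^1(\cO_{Y_\Gamma})=0$.

The components of the closed fibre of $Y_\Gamma$ other than $E_\Gamma$ have negative definite intersection matrix, and for almost all $\Gamma$ there are none. So we can add a vertical divisor to a horizontal prime divisor, and clear denominators, to get a Cartier divisor $P$ which has degree zero on all these components. It has positive degree on the generic fibre, hence on each $E_\Gamma$.

By \cite[Theorem 12.1]{Li}, on a scheme with $H^1(\cO)=0$ which is proper with fibres of dimension at most one over a local ring, every relatively nef line bundle is globally generated. Thus $P$ is relatively free over the complement of a finite subset of $S'$. There it defines a birational contraction onto a normal variety $V'$. After removing finitely many more points of $S'$, the variety $V'$ is equidimensional over the base, and its vertical prime divisors are the $E_\Gamma$.

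Every divisor on $V'$ is $\Q$-linearly equivalent to a multiple of the image of $P$ plus a pullback from $S'$. So $V'$ is $\Q$-factorial. Let $V$ have the same underlying space as $V'$, with structure sheaf $\cO_{V'}\cap k(W)$. This is a normal variety, being the normalization in $k(W)$ of the $q$-th Frobenius twist of $V'$. Finally, $\Q$-factoriality passes in both directions along finite purely inseparable morphisms of normal varieties.
\end{proof}

\subsection{Adjunction along the cusps}

\begin{proof}(of Theorem \ref{t-cusp})
\emph{Step 1.} In this step we define $\varphi$ and $\epsilon$. Let $F_i$ be the normalization of $F\otimes_KK^{1/p^i}$, and let $g_i$ be its arithmetic genus. Let $c_i\in F_i$ be the point over the non-smooth point $c_0$ of $F$. The residue field of $c_0$ is purely inseparable over $K$, so $c_i$ is a rational point for $i\gg0$. Let $e$ be the first index for which this happens. A regular curve is smooth at its rational points. Hence $e\ge1$ and $F_e\cong\PP^1$.

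The divisor $c_{e-1}$ pulls back to $(\deg c_{e-1})\,c_e$. The ramification index divides $p$, because $k(F_e)^p\subset k(F_{e-1})$. So $\deg c_{e-1}=p$, and the residue field of $c_{e-1}$ is
$$
K^{1/p^{e-1}}(\varphi^{1/p^e})
$$
for some $\varphi\in K\setminus K^p$. Put
$$
a=2g_{e-1}-1+p\qquad\text{and}\qquad\epsilon=\frac{p-1}{a\,p^e}.
$$
If $e=1$, then $a\ge2(p-1)$ by \eqref{e-tate}. In any case $a\ge p-1$, so $\epsilon\le1/p^2$ if $e\ge2$. Thus $0<\epsilon\le\frac1{2p}$. Note that $\varphi$ and $\epsilon$ do not depend on $h$.

\medskip
\emph{Step 2.} Let $H\subset W$ be the closure of $c_0$. Since $F_e\cong\PP^1$, we have $K_F\sim_\Q\beta c_0$ for some rational number $\beta$. So we can write
$$
K_{W/S}\sim_\Q\beta H+h^*N+G,
$$
where $G\ge0$ is vertical and misses at least one component $E_\Gamma$ of each $h^{-1}(\Gamma)$. Here $\beta>0$ by \eqref{e-tate}. It is therefore enough to show that $N\succeq-\epsilon(d\varphi)_S$.

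Apply Lemma \ref{l-model} to these $E_\Gamma$ to get $V\to S^\circ$. Let $S_i$ be the normalization of $S^\circ$ in $K^{1/p^i}$, and let $V_i$ be the normalization of $V$ in $k(F_i)$. After removing finitely many points of $S^\circ$, the closure $T\subset V_e$ of $c_e$ is a section over $S_e$.

From now on we pull all divisors back to $V_e$ or to $T\cong S_e$ without changing their names. Every vertical divisor on $V_e$ comes from $S_e$. So we can write
$$
K_{V_i/S_i}\sim_\Q(2g_i-2)T+N_i\qquad(0\le i\le e)
$$
with $N_i$ on $S_e$ and $N_0=N$. By Lemma \ref{l-bc}(1), $K_{V_i/S_i}-K_{V_{i+1}/S_{i+1}}$ is equivalent to an effective divisor whose horizontal part is a multiple of $T$. Therefore
\begin{equation}\label{e-chain}
N=N_0\succeq N_1\succeq\dots\succeq N_e.
\end{equation}

\medskip
\emph{Step 3.} Adjunction for $T\subset V_e$ gives $(K_{V_e/S_e}+T)|_T\succeq0$. As $g_e=0$, this says
\begin{equation}\label{e-self}
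T|_T\preceq N_e.
\end{equation}
Let $H'\subset V_{e-1}$ be the image of $T$, and let $\Sigma$ be its normalization. The pullback of $H'$ to $V_e$ is $pT$. So adjunction for $H'\subset V_{e-1}$, together with \eqref{e-chain} and \eqref{e-self}, gives
$$
K_\Sigma-K_{S_{e-1}}\preceq(2g_{e-1}-2+p)\,T|_T+N_{e-1}\preceq aN.
$$

Put $\psi=\varphi^{1/p^{e-1}}$. By Step 1, $\Sigma$ is the normalization of $S_{e-1}$ in the field obtained by adjoining $\psi^{1/p}$. Raising to the power $p^{e-1}$ identifies $(S_{e-1},\psi)$ with $(S^\circ,\varphi)$, and it identifies $S_{e-1}\to S^\circ$ with a power of the absolute Frobenius. Hence $(d\varphi)_S$ pulls back to $p^{e-1}(d\psi)_{S_{e-1}}$. Now \eqref{e-cover} gives
$$
K_\Sigma-K_{S_{e-1}}\sim_\Q-\frac{p-1}{p^e}(d\varphi)_S.
$$
So $N\succeq-\epsilon(d\varphi)_S$ on $S_e$, and hence on $S$ by \ref{ss-div}.
\end{proof}

\section{Kodaira dimensions}

In this section $f\colon X\to Z$ is as in \ref{ss-models}, of type $(0,1)$ or $(0,2)$, and $p\ge5$. In particular $K_F$ is ample.

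\begin{prop}\label{p-positive}
If $\kappa(K_Z)\ge1$, then $\kappa(K_X)\ge\kappa(K_Z)+1$.
\end{prop}

\begin{proof}
On an equidimensional model we have $K_W\succeq\frac38h^*K_S$. For type $(0,1)$ this follows from Theorem \ref{t-cusp} and Lemma \ref{l-positive}, and for type $(0,2)$ from Proposition \ref{p-log}(2). Pushing down to $X$ gives $K_X\succeq\frac38f^*K_Z$. If $\kappa(K_Z)=2$, we are done by Theorem \ref{t-known}(3).

Assume $\kappa(K_Z)=1$. Let $Z\to B$ be the Iitaka fibration and $\xi$ the generic point of $B$. Then $X_\xi$ is a regular surface with $\kappa(K_{X_\xi})\ge0$, and it maps onto the smooth genus one curve $Z_\xi$ with generic fibre $F$. By Theorem \ref{t-known}(3) applied to $X\to B$, it is enough to show $\kappa(K_{X_\xi})\ge1$.

By \cite[Theorems 1.4 and 1.5]{BCZ}, the minimal model program for $X_\xi$ ends with a surface $Y$ on which $K_Y$ is semi-ample. All surfaces in this program are regular. Each contracted curve $R$ has $\deg K_R<0$, so it is a conic over $H^0(\cO_R)$ by \cite[Lemma 3.2]{BCZ}. Such a curve cannot dominate $Z_\xi$. Hence $Y$ still maps to $Z_\xi$ with generic fibre $F$. Since $K_F$ is ample, $K_Y\not\sim_\Q0$, so $\kappa(K_Y)\ge1$.
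\end{proof}

\begin{prop}\label{p-k3}
If $Z$ is a K3 surface and $p>19$, then $\kappa(K_X)\ge1$.
\end{prop}

\begin{proof}
\emph{Step 1.} Assume $\kappa(K_X)\le0$. Let $h\colon W\to S$ be an equidimensional model with $\sigma\colon S\to Z$ sufficiently high. We take $K_S$ to be the effective divisor supported on the whole exceptional locus of $\sigma$. For type $(0,2)$, Proposition \ref{p-log}(2) gives $K_W\succeq h^*K_S$. For type $(0,1)$, Theorem \ref{t-cusp} and Lemmas \ref{l-k3} and \ref{l-blowup} give
\begin{equation}\label{e-k3}
K_W\succeq h^*\big(\tfrac12K_S+\epsilon\sigma^*A\big)\quad\text{with}\quad0\le A\sim_\Q-(d\varphi)_Z,
\end{equation}
since the other alternative in Lemma \ref{l-blowup} would imply $\kappa(K_X)\ge2$. So in both cases $\kappa(K_X)=0$. Let $D$ be the unique effective divisor with $D\sim_\Q K_W$. Its support contains that of $h^*K_S$.

Let $\Delta$ be the union of the curves on $Z$ whose full inverse image in $W$ lies in $\Supp D$, and put $U=Z\setminus\Delta$. Then the curves on $Z$ which meet $U$ are exactly the images of the vertical prime divisors not contained in $\Supp D$.

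We have $\kappa(\Delta)=0$. By Riemann--Roch, a non-zero effective integral divisor on $Z$ of non-negative self-intersection has $h^0\ge2$. So $\Delta$ is negative definite, and can be contracted by a birational morphism $Z\to Z_0$.

\medskip
\emph{Step 2.} Let $U_1\to U$ be a connected cyclic \'etale cover. Let $Z_1$ be the minimal resolution of the normalization of $Z_0$ in $k(U_1)$. Let $X_1\to Z_1$ be a smooth projective model of the base change of $f$. It is a separable contraction of the same type as $f$. We show that $\kappa(K_{X_1})=0$ and that $Z_1$ is a K3 surface.

The normalization $W_1$ of $W$ in $k(X_1)$ is \'etale over $W\setminus\Supp D$. So $K_{W_1}$ is $\Q$-linearly equivalent to an effective divisor supported over $\Supp D$. Hence
$$
0=\kappa(K_X)\le\kappa(K_{X_1})\le\kappa(K_{W_1})=0.
$$
The $2$-form of $Z$ pulls back to a regular form on $Z_1$ with no zero on $U_1$. So the normalization of $Z_0$ in $k(U_1)$ has canonical singularities and trivial canonical divisor. Thus $K_{Z_1}\sim0$, and $Z_1$ is a K3 or an abelian surface. The abelian case is excluded by Theorem \ref{t-known}(2).

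\medskip
\emph{Step 3.} In this step we treat type $(0,1)$. By \eqref{e-k3}, $\Supp A\subset\Delta$. So the class of $L=(d\varphi)_Z$ lies in $\Lambda\otimes\Q$, where $\Lambda\subset\Pic(Z)$ is spanned by the components of $\Delta$. If $d$ is the discriminant of $\Lambda$, then $dL\in\Lambda$, and $d$ is prime to $p$ by \ref{ss-k3}. Hence the subsheaf $\cO_U(L)\subset\Omega_U$ becomes trivial on a connected cyclic \'etale cover $U_1\to U$. Then $H^0(U_1,\Omega_{U_1})\neq0$. This contradicts Step 2 and Lemma \ref{l-forms}.

\medskip
\emph{Step 4.} From now on the type is $(0,2)$. In this step we reduce to the case where $F$ has two non-smooth closed points.

The two singular points of $F_{\bar K}$ are separately defined over an extension $K(\sqrt\delta)$ of degree at most two. Use the notation of \ref{ss-bc} with $K'=K^{1/q}(\sqrt\delta)$, where $q$ is a large power of $p$. The generic fibre of $W'\to S'$ is $\PP^1$. Choose a coordinate $w$ on it so that the conductor is supported at $0$ and $\infty$, and put $\alpha=dw/w$. We saw in the proof of Proposition \ref{p-log} that $\dv_{W/S}(\alpha)\ge0$. Since $\kappa(\pi^*K_W)=0$, it follows that
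$$
\pi^*D=\dv_{W/S}(\alpha)+\pi^*h^*K_S.
$$
The conductor of a singular point of a curve has degree at least two. So $\Supp D$ contains the non-smooth points of $F$.

Let $E$ be a vertical prime divisor not contained in $\Supp D$, and let $E'\subset W'$ be a prime divisor over it. By Lemma \ref{l-bc}, $E'$ appears neither in $C$ nor in $\dv_{W'/S'}(\alpha)$, and it has multiplicity one over $S'$. So $W'\to W\times_SS'$ is an isomorphism at the generic point of $E'$, and the fibre over $S'$ is reduced there. Therefore $E$ has multiplicity one over $S$.

Suppose $\sqrt\delta\notin K$. The involution of $K'/K^{1/q}$ exchanges $0$ and $\infty$, so it sends $\alpha$ to $-\alpha$. Hence $\alpha=\sqrt\delta\,u\,\alpha_0$, where $\alpha_0\in\Omega_{k(W)/K}$ and $u^q\in k(W)$. Taking orders along $E$ gives $\frac12\ord_E\delta\in\frac1q\Z$. So $\ord_E\delta$ is even. As $E$ has multiplicity one, we conclude that $\delta$ has even order along every curve meeting $U$. Thus $K(\sqrt\delta)$ defines an \'etale double cover of $U$.

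By Step 2 we may replace $f$ by $X_1\to Z_1$ and start again. So we may assume $K'=K^{1/q}$. Then $F$ has two non-smooth points $c_0$ and $c_\infty$, both purely inseparable over $K$.

\medskip
\emph{Step 5.} We finish by constructing a non-constant regular function on $W\setminus\Supp D$. Since $w^q\in k(W)$, the number $\ord_Ew\in\frac1q\Z$ is defined for each prime divisor $E$ on $W$. For each curve $\Gamma\subset Z$ meeting $U$, consider the prime divisors $E\not\subset\Supp D$ which map onto $\Gamma$. Let $E_\Gamma$ be one for which $\ord_Ew$ is smallest, and call this value $n_\Gamma$. Put $N=\sum n_\Gamma\Gamma$, a divisor on $U$.

Apply Lemma \ref{l-model}, with arbitrary choices over the remaining curves of $S$, and restrict the base. We obtain $V\to U^\circ$, where $U^\circ\subset U$ has finite complement. Let $V'\to U'$ be its normalized base change to $K'$. We may assume the closures $T_0,T_\infty\subset V'$ of $0$ and $\infty$ are sections. Omit pullbacks from the notation. By Step 4, the divisors of $w$ and $\alpha$ give
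$$
T_\infty\sim_\Q T_0+N,\qquad K_{V'/U'}\sim-T_0-T_\infty,\qquad K_V\sim b_0T_0+b_\infty T_\infty
$$
on $V'$, where $b_0,b_\infty>0$.

Adjunction for $T_\infty\subset V'$ gives $T_0|_{T_\infty}\preceq0$, and so $T_\infty|_{T_\infty}\preceq N$. Let $H\subset V$ be the closure of $c_\infty$, and let $\Sigma$ be its normalization. Then $\Sigma$ is an open subset of a finite purely inseparable normal cover of $Z$. So Lemma \ref{l-k3} and adjunction for $H\subset V$ give
$$
0\preceq K_\Sigma\preceq(K_V+H)|_{T_\infty}\preceq(b_\infty+\deg c_\infty)N.
$$

Hence there are $\gamma\in K^*$ and a positive multiple $l$ of $q$ such that $\dv(\gamma)+lN\ge0$ on $U$. Every vertical prime divisor not contained in $\Supp D$ has multiplicity one. So by the choice of the $n_\Gamma$, the function $\gamma w^l\in k(W)$ is regular along all such divisors. Its only horizontal pole is the closure of $c_\infty$, which lies in $\Supp D$. Thus $\gamma w^l$ is a non-constant regular function on $W\setminus\Supp D$. This contradicts $\kappa(D)=0$.
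\end{proof}

\section{Proof of Theorem \ref{t-main}}

\begin{proof}(of Theorem \ref{t-main})
We may assume $\kappa(K_Z)\ge0$ and $m\in\{1,2\}$. If $m=1$, then $Z$ has maximal Albanese dimension and Theorem \ref{t-known}(2) applies. So let $m=2$, and let $(g,r)$ be the type of $f$.

If $r=0$, use Theorem \ref{t-known}(1). If $2g-2+r>0$, use Proposition \ref{p-log}(1). This leaves the types $(0,1)$ and $(0,2)$. For these, Proposition \ref{p-positive} settles the case $\kappa(K_Z)\ge1$.

Finally assume $\kappa(K_Z)=0$. We may replace $Z$ by its minimal model. A finite \'etale base change does not alter $\kappa(K_X)$ or the type of $f$. So, as $p\ge5$, we may assume $Z$ is an abelian or a K3 surface. In the first case we apply Theorem \ref{t-known}(2). The second case occurs only if the original base is birational to a K3 or an Enriques surface. Then $p>19$, and we apply Proposition \ref{p-k3}.
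\end{proof}

\section{Proof of Theorem \ref{t-example}}

We factor the Frobenius morphism of a Kummer surface through a varying Kummer surface, and insert an involution between the two factors.

\begin{proof}(of Theorem \ref{t-example})
\emph{Step 1.} Let $A$ be the square of a supersingular elliptic curve over $k$, and put $\ell=k(t)$. Let $\partial_1,\partial_2$ be a basis of the Lie algebra of $A$. The line spanned by $\partial_1+t\partial_2$ is the Lie algebra of a subgroup $\alpha_p\subset A_\ell$. Let $J$ be the quotient. By \cite{MB}, $J$ is the Jacobian of a smooth curve of genus two over $\ell$.

The Frobenius morphism of $A_\ell$ over $\ell$ factors as
$$
A_\ell\overset{u}{\longrightarrow}J\overset{v}{\longrightarrow}A^{(p)}_\ell,
$$
where $u$ and $v$ are purely inseparable of degree $p$. The image of $du$ and the kernel of $dv$ are the same translation invariant line field $\mathcal F$ on $J$. Since $u^{(p)}\circ v$ is the Frobenius morphism of $J$, the image of $dv$ is spanned by $\partial_1+t^p\partial_2$.

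Let $Y$, $Q$ and $Z$ be the Kummer K3 surfaces of $A$, $J$ and $A^{(p)}$. We obtain purely inseparable rational maps $u\colon Y_\ell\dashrightarrow Q$ and $v\colon Q\dashrightarrow Z_\ell$, and a line field $\mathcal F$ on $Q$.

\medskip
\emph{Step 2.} In this step we find an involution $\iota$ of $Q$ over $\ell$ which does not preserve $\mathcal F$. The surface $J/\pm1$ is a Kummer quartic in $\PP^3_\ell$. Projection from the node at the origin makes it birational to a double plane branched along six lines \cite[Chapter 3]{CF}. Let $\iota$ be the covering involution, which is regular on $Q$.

To study $\iota$ we may extend scalars to $\bar\ell$. Let $E_0,\dots,E_{15}\subset Q$ be the curves over the nodes, with $E_0$ over the origin. The map $Q\to\PP^2$ contracts $E_1,\dots,E_{15}$ and sends $E_0$ isomorphically onto a smooth conic. This conic is not in the branch locus, so $\iota(E_0)$ is none of the $E_i$. Since $h^0(\sum E_i)=1$, the involution does not preserve the class of $\sum E_i$.

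Let $\mathcal N\subset\Omega_Q$ be the saturated subsheaf annihilating $\mathcal F$. It is enough to show that $\mathcal N^{\otimes2}\cong\cO_Q(-\sum E_i)$. Let $\theta$ be a non-zero translation invariant $1$-form on $J$ annihilating $\mathcal F$. Then $\theta^{\otimes2}$ descends to $Q$ and generates $\mathcal N^{\otimes2}$ away from the $E_i$.

At a $2$-torsion point choose local coordinates $x,y$ which are odd under $-1$. Then $\theta=a\,dx+b\,dy$, where $a$ and $b$ are even and do not both vanish at the point. At a general point of $E_i$, the functions $z=x^2$ and $s=y/x$ are local coordinates on $Q$, and
$$
x\theta=\tfrac12(a+bs)\,dz+bz\,ds
$$
generates $\mathcal N$. So $\theta^{\otimes2}=z^{-1}(x\theta)^{\otimes2}$ has a simple pole along $E_i$, as required.

\medskip
\emph{Step 3.} Put $\psi=v\circ\iota\circ u\colon Y_\ell\dashrightarrow Z_\ell$. Write $K=k(Z)$ and $M=k(Y)(t)$. Then $\psi$ makes $M$ a finite purely inseparable extension of $K(t)$. We show that $K$ is algebraically closed in $M$.

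By Step 2, $d\psi\ne0$, so $d\psi$ and $dv$ have the same image generically. Take the invariant $1$-forms on $A^{(p)}$ dual to $\partial_1,\partial_2$, and multiply both by one non-zero odd rational function defined over $k$. This gives a basis $\theta_1,\theta_2$ of $\Omega_{K/k}$. The kernel of
$$
\Omega_{K/k}\otimes_KM\longrightarrow\Omega_{M/\ell}
$$
is spanned by $\theta_2-t^p\theta_1$. Since $t$ is transcendental over $K$, this kernel contains no non-zero element of $\Omega_{K/k}$.

An element of $M$ which is algebraic over $K$ has a $p^j$-th power in $K(t)$ for some $j$, and this power lies in $K$. So if $K$ were not algebraically closed in $M$, some $\varphi\in K\setminus K^p$ would be a $p$-th power in $M$. Then $d\varphi\neq0$ would lie in the kernel above, a contradiction.

\medskip
\emph{Step 4.} Let $X$ be a smooth projective model of $M$ on which the map $f\colon X\dashrightarrow Z$ is a morphism. By Step 3, $f$ is a contraction. Since $X$ is birational to $Y\times\PP^1$, we have $\kappa(K_X)=-\infty$.

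Every regular $2$-form on $X$ comes from $Y$, so it is determined by its restriction to $Y_\ell$. The pullback by $f$ of the $2$-form of $Z$ restricts to zero on $Y_\ell$, because $\psi$ is inseparable. Hence this pullback vanishes, and $f$ is inseparable.

In particular, the regular curve $F$ is not smooth over $K$. If $\deg K_F<0$, then $F$ would be a smooth conic, as $p>2$ \cite[Lemma 3.2]{BCZ}. So $\deg K_F\ge0$, and therefore $\kappa(K_F)\ge0$.
\end{proof}

\end{document}
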